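# Smoothing a manifold of positive reach by averaging a retraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a compact manifold of reach $R$ in $\mathbb R^d$ can be approximated in the $C^1$ sense by $C^\infty$ manifolds of reach at least $R-\varepsilon$. The approximating manifold is the image of $M$ under an average of maps that send $M$ into itself. Federer's tangent inequality survives this averaging, and one estimate covers all pairs of points.

## 1. Introduction

The *reach* $\operatorname{rch}(M)$ of a closed set $M\subset\mathbb R^d$ is the supremum of the $R$ such that every point at distance less than $R$ from $M$ has a unique nearest point in $M$. Manifolds have no boundary. We prove the main theorem of Dal Poz Kouřimská, Lieutier and Wintraecken [1] in the following form.

**Theorem.** *Let $M\subset\mathbb R^d$ be a compact topological $n$-manifold with $\operatorname{rch}(M)\ge R$, where $0<R<\infty$, and let $\varepsilon>0$. There is a $C^\infty$ map $F:\mathbb R^d\to\mathbb R^d$ such that:*

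**(a)** *for all $p,q\in M$,*
$$|F(p)-p|\le\varepsilon,\qquad \big|\big(F(q)-F(p)\big)-(q-p)\big|\le\varepsilon|q-p|;$$

**(b)** *$M'=F(M)$ is a $C^\infty$ submanifold, and $F:M\to M'$ is a $C^1$ diffeomorphism;*

**(c)** *$\operatorname{rch}(M')\ge R-\varepsilon$.*

Letting $q\to p$ in (a) gives $|DF(p)t-t|\le\varepsilon|t|$ for $t\in T_pM$. So $M$ and $M'$ are $\varepsilon$-close in the $C^1$ sense. Section 6 translates this into the language of local graphs used in [1].

### Previous work

Whitney [9] approximated $C^1$ submanifolds by smooth ones, without control of the reach. The proof in [1] mollifies $M$ one graph chart at a time and follows the reach through every step. It needs:

1. a sharp regularity theorem from [5], which gives local graphs with $1/(R-\delta)$-Lipschitz derivative;
2. a sharp Lipschitz bound for the derivative of a cut-off interpolation between a graph and its mollification;
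3. angle and Hausdorff estimates for tangent planes, with separate arguments for near and far pairs of points;
4. a net and a packing bound to control the accumulated loss of reach.

A Euclidean density statement of the same kind, phrased for the normal injectivity radius, already appears in Durumeric's 2002 preprint [2, §4]. That paper first proves a formula for this radius in terms of focal distance and doubly critical pairs. It then mollifies local graphs while controlling their almost-everywhere second derivatives. For closed curves, Ozawa [7, Appendix A] treats a parametric version using arclength convolution and the thickness formula.

### What is new

The contribution is the proof, which works in every codimension and needs none of items 1–4 and no thickness formula. We take
$$F=(\varphi_\sigma*r)\circ s .$$
Here $r$ is a $C^{1,1}$ retraction onto $M$, $\varphi_\sigma$ is a mollifier, and $s$ is a smooth approximation of $r$ that has rank $n$ near $M$.

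The key observation is that $F$ is an average of the maps $x\mapsto r(s(x)-v)$, and each of these sends $M$ into $M$. The sharp constant $1/R$ then comes directly from Federer's inequality on $M$. All other constants multiply a quantity that tends to zero with $\sigma$, so their size is irrelevant. Charts serve only to show that $r$ and $s$ exist, and the reach is estimated once (Lemma 1).

Three ideas are borrowed. We certify the reach by Federer's criterion, as in [1]. Composing cut-off local projections to obtain a smooth map of rank $n$ is a device of Fefferman, Ivanov, Kurylev, Lassas and Narayanan [4]. Regularizing on a manifold by averaging over small displacements goes back at least to de Rham [8].

## 2. Tools

Besides calculus, including the constant rank theorem, we use two standard facts.

**(A)** (Federer [3, Theorem 4.18].) A $C^1$ submanifold $M$ that is closed in $\mathbb R^d$ has $\operatorname{rch}(M)\ge R$ if and only if
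$$\operatorname{dist}(q-p,\,T_pM)\le\frac{|q-p|^2}{2R}\qquad\text{for all }p,q\in M .$$
Equivalently, $\langle\nu,q-p\rangle\le|q-p|^2/(2R)$ whenever $\nu\perp T_pM$ and $|\nu|\le1$.

**(B)** (Lytchak [6, Proposition 1.4]; see also [3, Remark 4.20] and [5].) A topological $n$-manifold of positive reach in $\mathbb R^d$ is a $C^{1,1}$ submanifold. That is, in suitable orthonormal coordinates it is locally the graph of a function of $n$ variables with Lipschitz derivative.

Both facts are also used in [1]. We need (B) only in this qualitative form.

Call a $C^1$ map $\mathbb R^d\to\mathbb R^d$ *$K$-tame* if its derivative is bounded by $K$ and is $K$-Lipschitz. Call it *tame* if it is $K$-tame for some $K$. Put
$$\|g\|_1=\sup_x\max\big(|g(x)|,\|Dg(x)\|\big),$$
and write $g_\tau\to g$ when $\|g_\tau-g\|_1\to0$. By the chain rule, if $g$ and $h$ are tame then so is $g\circ h$, and
$$g_\tau\to g,\quad h_\tau\to h\quad\Longrightarrow\quad g_\tau\circ h_\tau\to g\circ h. \tag{1}$$
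Finally, $\varphi_\sigma\ge0$ denotes a $C^\infty$ function on $\mathbb R^d$ with integral $1$ and support in $\{|v|\le\sigma\}$.

In Sections 3–5, $M$ and $R$ are as in the Theorem.

## 3. Averaging almost preserves the reach

**Lemma 1.** *Let $(v,x)\mapsto g_v(x)$ be a $C^1$ map $\mathbb R^d\times\mathbb R^d\to\mathbb R^d$, and let $F=\int g_v\,\varphi_\sigma(v)\,dv$. Let $0<\delta\le\frac14$. Suppose that for all $|v|\le\sigma$,*
$$g_v(M)\subset M,\qquad g_v\text{ is }K\text{-tame},\qquad \|g_v-F\|_1\le\delta .$$
*Suppose also that $|F(q)-F(p)|\ge\frac12|q-p|$ for all $p,q\in M$. Then $F$ embeds $M$ as a closed $C^1$ submanifold, and*
$$\frac1{\operatorname{rch}F(M)}\le\frac{(1+2\delta)^2}{R}+8C\delta,\qquad\text{where } C=2K\Big(1+\frac1R\Big).$$

*Proof.* The restriction $F|_M$ is $C^1$ and bi-Lipschitz. So it is an embedding with closed image, and the tangent space of $F(M)$ at $F(p)$ is $DF(p)T_pM$.

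Fix $p,q\in M$ and a unit vector $\nu\perp DF(p)T_pM$. Put $L=|F(q)-F(p)|$, so that $|q-p|\le 2L$. Let $w$ be the orthogonal projection of $q-p$ to $T_pM$, and set
$$e_v=g_v(q)-g_v(p)-Dg_v(p)w .$$
Since $\nu\perp DF(p)w$,
$$\langle\nu,F(q)-F(p)\rangle=\int\langle\nu,e_v\rangle\,\varphi_\sigma(v)\,dv. \tag{2}$$
To bound the integrand, fix $|v|\le\sigma$. Split $\nu=\nu^\perp+\nu^\top$ into its components normal and tangent to $M$ at the point $g_v(p)\in M$.

*The normal component.* Because $g_v(M)\subset M$, the derivative $Dg_v(p)$ maps $T_pM$ into $T_{g_v(p)}M$. In particular $\nu^\perp\perp Dg_v(p)w$. Also $g_v-F$ is $\delta$-Lipschitz, so $|g_v(q)-g_v(p)|\le(1+2\delta)L$. Applying (A) to the points $g_v(p),g_v(q)\in M$ gives
$$\langle\nu^\perp,e_v\rangle=\langle\nu^\perp,g_v(q)-g_v(p)\rangle\le\frac{(1+2\delta)^2}{2R}L^2. \tag{3}$$

*The tangent component.* For $t\in T_pM$ we have $|Dg_v(p)t|\ge|DF(p)t|-\delta|t|\ge|t|/4$. Hence $Dg_v(p):T_pM\to T_{g_v(p)}M$ is bijective, and $\nu^\top=Dg_v(p)t$ for some $t\in T_pM$ with $|t|\le4|\nu^\top|$. Then
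$$|\nu^\top|^2=\langle\nu,Dg_v(p)t\rangle=\big\langle\nu,\big(Dg_v(p)-DF(p)\big)t\big\rangle\le4\delta|\nu^\top|,$$
so $|\nu^\top|\le4\delta$. By Taylor's formula and (A),
$$|e_v|\le\frac K2|q-p|^2+K|q-p-w|\le\frac K2\Big(1+\frac1R\Big)|q-p|^2\le CL^2 .$$
Therefore
$$\langle\nu^\top,e_v\rangle\le4C\delta L^2. \tag{4}$$

Inserting (3) and (4) into (2) gives
$$\langle\nu,F(q)-F(p)\rangle\le\Big(\frac{(1+2\delta)^2}{R}+8C\delta\Big)\frac{L^2}2 .$$
Now apply (A) to $F(M)$. ∎

## 4. A retraction and its smooth approximations

**Lemma 2.** *There are $\rho>0$ and a tame map $r$ with the following properties, where $U=\{x:\operatorname{dist}(x,M)<\rho\}$.*

1. *The map $r$ fixes $M$ pointwise, and $r(U)\subset M$.*
2. *There are tame $C^\infty$ maps $s$, with $\|s-r\|_1$ arbitrarily small, such that $\operatorname{rank}Ds\le n$ on $U$.*

*Proof.* By (B), finitely many open boxes $V_1,\dots,V_k$ cover $M$, in each of which $M$ is a graph $\{(a,f_i(a))\}$ with $Df_i$ Lipschitz. Here a box is a product of two balls in suitable orthonormal coordinates $(a,b)\in\mathbb R^n\times\mathbb R^{d-n}$. The vertical projection
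$$\gamma_i:V_i\to M,\qquad\gamma_i(a,b)=(a,f_i(a)),$$
fixes $M\cap V_i$. It depends only on $a$. So does its mollification $\varphi_\tau*\gamma_i$, which therefore has rank at most $n$.

Choose $C^\infty$ functions $\chi_i$ with compact support in $V_i$ such that the interiors of the sets $\{\chi_i=1\}$ cover $M$. By compactness there is $\lambda>0$ such that each ball $B(p,\lambda)$, $p\in M$, lies in one of these sets. For small $\tau$ define
$$r_i=(1-\chi_i)\,\mathrm{id}+\chi_i\,\gamma_i,\qquad s_i=(1-\chi_i)\,\mathrm{id}+\chi_i\,(\varphi_\tau*\gamma_i),$$
both equal to the identity off the support of $\chi_i$. Put
$$r=r_k\circ\dots\circ r_1,\qquad s=s_k\circ\dots\circ s_1 .$$
All these maps are tame, each $r_i$ fixes $M$ pointwise, and $s$ is $C^\infty$. As $\tau\to0$ we have $s_i\to r_i$. By (1), $s\to r$, and likewise for the partial compositions.

The partial compositions $r_{i-1}\circ\dots\circ r_1$ (the identity when $i=1$) are Lipschitz and fix $M$. So for some $\rho>0$ they all map $B(p,\rho)$ into $B(p,\lambda/2)$, for every $p\in M$. For small $\tau$, the maps $s_{i-1}\circ\dots\circ s_1$ then send $B(p,\rho)$ into $B(p,\lambda)$.

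Let $x\in B(p,\rho)$ with $p\in M$, and choose $i$ with $\chi_i=1$ on $B(p,\lambda)$. In the composition defining $r(x)$, the $i$-th factor acts as $\gamma_i$. It produces a point of $M$, which the later factors fix, so $r(x)\in M$. In the composition defining $s$ near $x$, the $i$-th factor acts as $\varphi_\tau*\gamma_i$. By the chain rule, $\operatorname{rank}Ds(x)\le n$. ∎

## 5. Proof of the Theorem

We may assume $\varepsilon<\min(\frac12,R)$. Take $\rho$, $U$ and $r$ from Lemma 2. Using (1), fix a map $s$ as in that lemma with
$$\|s-r\|_1<\rho/2,\qquad\|r\circ s-r\circ r\|_1\le\varepsilon/2 .$$
For $0<\sigma<\rho/2$ define
$$g_v(x)=r\big(s(x)-v\big),\qquad F=\int g_v\,\varphi_\sigma(v)\,dv=(\varphi_\sigma*r)\circ s .$$

If $p\in M$ and $|v|\le\sigma$, then $|s(p)-v-p|<\rho$. Hence $g_v(M)\subset M$.

Since $r$ and $s$ are tame, there is a constant $K$, independent of $\sigma$, such that every $g_v$ is $K$-tame and $\|g_v-g_u\|_1\le K|v-u|$. Averaging over $u$ gives
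$$\|g_v-F\|_1\le\delta:=2K\sigma\qquad(|v|\le\sigma).$$
Take $\sigma$ so small that $\delta\le\varepsilon/2$.

**(a)** Since $g_0=r\circ s$, we have $\|F-r\circ r\|_1\le\varepsilon$. So $F-r\circ r$ is bounded by $\varepsilon$ and is $\varepsilon$-Lipschitz on $\mathbb R^d$. On $M$ it equals $F-\mathrm{id}$, which proves (a).

**(c)** By (a), $|F(q)-F(p)|\ge\frac12|q-p|$ on $M$, so Lemma 1 applies. Thus $F|_M$ is a $C^1$ embedding. As $\sigma\to0$, the constant $K$ stays fixed and $\delta\to0$, so the bound in Lemma 1 tends to $1/R$. Hence $\operatorname{rch}(M')\ge R-\varepsilon$ for small $\sigma$.

**(b)** The map $F=(\varphi_\sigma*r)\circ s$ is $C^\infty$, and it has rank at most $n$ on $U$ because $s$ does. At $p\in M$ its derivative is injective on $T_pM$, so its rank is exactly $n$ near $p$. By the constant rank theorem, $p$ has an open neighbourhood $W\subset\mathbb R^d$ such that $F(W)$ is a $C^\infty$ submanifold of dimension $n$. The set $F(M\cap W)$ is open in $F(W)$ by the inverse function theorem. It is also open in $M'$, because $F|_M$ is an embedding. So $M'$ is a $C^\infty$ submanifold near $F(p)$. ∎

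## 6. Complements

The proof of the Theorem is complete. This section restates the closeness in terms of graphs and recovers the two variants mentioned in a remark in [1].

### Closeness of local graphs

Let a piece of $M$ be the graph of a $C^1$ function $f$ over a closed ball $A'\subset\mathbb R^n$, and let $A$ be a smaller concentric ball. Write $F(a,f(a))=(\alpha(a),\beta(a))$. By (a), $\alpha\to\mathrm{id}$ and $\beta\to f$ in $C^1(A')$ as $\varepsilon\to0$.

For small $\varepsilon$, the contraction principle shows that $\alpha$ is injective and $\alpha(A')\supset A$. Over $A$, the corresponding piece of $M'$ is then the graph of $\beta\circ\alpha^{-1}$, which tends to $f$ in $C^1(A)$. So in any finite family of such charts, the graph functions of $M'$ and $M$ can be made as $C^1$-close as desired.

### Reach exactly $R$

Suppose $R=\operatorname{rch}(M)$, and let $R_\varepsilon=\operatorname{rch}(M')$. If $R_\varepsilon\ge R_1$ along a sequence $\varepsilon\to0$, then by (a) the inequality (A) for $M'$ at $F(p),F(q)$ passes to the limit. This gives $R\ge R_1$. Together with (c), it follows that $R_\varepsilon\to R$. Since $M$ is bounded, the dilated manifolds $(R/R_\varepsilon)M'$ still converge to $M$ in the $C^1$ sense, and they have reach exactly $R$.

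### Noncompact manifolds

*The Theorem also holds when $M$ is only a closed subset of $\mathbb R^d$.* Compactness was used only to choose the boxes and cut-offs in Lemma 2. We show that they can be chosen uniformly. Scale so that $R=1$.

*Uniform boxes.* Fix $p\in M$ and use coordinates with $p=0$ and $T_pM=\mathbb R^n\times\{0\}$. Suppose the tangent space at $x=(a,b)\in M$ is the graph of a linear map $S$ with $\|S\|\le1$. Then (A) gives
$$|b'-b-S(a'-a)|\le|x'-x|^2\qquad\text{for all }x'=(a',b')\in M. \tag{5}$$
In particular, any other point of $M$ over $a$ is at distance at least $1$ from $x$. Call this the *separation property*.

Let $c\in(0,\frac18]$ be the supremum of the radii, at most $\frac18$, of balls about $0$ over which $M$ contains the graph of a $C^1$ function $f$ with $f(0)=0$ and $\|Df\|\le1$. By separation these functions agree, so they define one function $f$ on $\{|a|<c\}$. By (5),
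$$|f(a')-f(a)-Df(a)(a'-a)|\le2|a'-a|^2 .$$
Mollifications of $f$ inherit this inequality, so their second derivatives have norm at most $4$. Hence $Df$ is $4$-Lipschitz. Since $Df(0)=0$, we get $\|Df\|\le\frac12$.

Thus $f$ and $Df$ extend continuously to $|a|=c$, and the new graph points lie in the closed set $M$. Near each of them, $M$ is a graph of slope less than $1$ and height less than $\frac12$. By separation these graphs glue together and extend $f$ to a larger ball. This forces $c=\frac18$. By separation again, $M$ coincides with the graph of $f$ in the box $V_p=\{|a|<\frac18,\ |b|<\frac18\}$.

*Uniform cut-offs.* Take a maximal $\frac1{32}$-separated set of points $p\in M$. At each of them use the box $V_p$ and a translate of one fixed cut-off that equals $1$ on $B(0,\frac1{16})$ and has compact support in $B(0,\frac18)$. By volume comparison, each box meets a bounded number of the others. Greedy colouring therefore splits the boxes into finitely many classes of pairwise disjoint boxes.

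Let $V_i$ be the union of the $i$-th class, and define $\gamma_i$ and $\chi_i$ box by box. All bounds are uniform over the boxes, so $r_i$ and $s_i$ are tame and $s_i\to r_i$. With $\lambda=\frac1{32}$, Sections 3–5 apply unchanged. ∎
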